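# The Bollobás–Nikiforov inequality for color-critical forbidden graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be color-critical with $\chi(F)=r+1\ge4$. Li, Liu and Zhang proved that $F$-free graphs with $m$ edges, $m$ large, satisfy $\lambda_1^2\le(1-1/r)2m$. They conjectured the same bound for $\lambda_1^2+\lambda_2^2$. We prove the conjectured bound whenever $\lambda_2$ exceeds a constant depending only on $F$. Without this condition it fails unless $K_{r+1}$ is a component of $F$, and we determine the optimal additive correction. We also prove a stability theorem for $\lambda_1^2+\lambda_2^2$ for every forbidden graph of chromatic number at least four.

## 1. Introduction

Throughout, $r\ge3$ and $c=1-1/r$. For a graph $G$ with $m$ edges, $\lambda_1\ge\lambda_2$ are the two largest adjacency eigenvalues. We ignore isolated vertices and read $\lambda_2$ as $\max\{\lambda_2,0\}$, which matters only for complete graphs. We write $K_r[t]$ for the complete $r$-partite graph with parts of size $t$. A graph is *color-critical* if deleting some edge lowers its chromatic number.

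**Previous results.** Nikiforov [10] proved that $K_{r+1}$-free graphs satisfy
$$\lambda_1^2\le 2cm. \tag{1}$$
The main theorem of Li, Liu and Zhang [8] extends (1) to $F$-free graphs with $m$ large, for every color-critical $F$ with $\chi(F)=r+1$. Equality holds only for the graphs $K_r[t]$. Y. Li [6] has since proved a version for walks, and Fang, Lin and Zhai [4] and Chen and Li [2] proved supersaturation versions. These results concern only $\lambda_1$.

Bollobás and Nikiforov conjectured that $K_{r+1}$-free graphs satisfy
$$\lambda_1^2+\lambda_2^2\le 2cm. \tag{2}$$
Coutinho, Liu, Spier, Tang and Zhang [3] recently proved this, in a research note accompanied by a Lean formalization. Shaik proved an edge-localized form (see [12]), and Zhang and Yuan [12] determined the equality cases. Giacomelli [5] asked for a stability theorem.

These two-eigenvalue results are stated in terms of cliques, whereas an $F$-free graph may contain cliques of order $|F|-1$. Li, Liu and Zhang [8, Conjecture 5.4] conjectured that (2) nevertheless holds under the hypotheses of their theorem.

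**New results.** A color-critical $F$ with $\chi(F)=r+1$ has exactly one component $F_0$ of chromatic number $r+1$. Put
$$\gamma(H)=\lambda_1(H)^2-2c\,e(H),\qquad \gamma_F=\max\{\gamma(H): H\text{ is }F_0\text{-free}\}.$$
By the theorem of [8], this maximum exists. It is nonnegative.

**Theorem 1.** *Let $F$ be color-critical with $\chi(F)=r+1\ge4$. There are constants $L,m_0,C_0$ such that every $F$-free graph $G$ with $m$ edges satisfies the following.*

**(a)** *If $\lambda_2\ge L$, then $\lambda_1^2+\lambda_2^2\le 2cm$. Equality holds if and only if $G$ is a disjoint union $K_r[s]\cup K_r[t]$.*

**(b)** *If $m\ge m_0$, then $\lambda_1^2+c\lambda_2^2\le 2cm$. Equality holds if and only if $G=K_r[t]$ for some $t$.*

**(c)** *If $m\ge m_0$, then $\lambda_1^2+\lambda_2^2\le 2cm+\gamma_F+C_0m^{-1/2}$.*

Part (b) contains the main theorem of [8] and strictly improves it whenever $\lambda_2>0$.

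The bounds are sharp. If $H$ is $F_0$-free and $t$ is large, then $K_r[t]\cup H$ is $F$-free and has
$$\lambda_1^2+\lambda_2^2=2cm+\gamma(H).$$
So $\gamma_F$ cannot be lowered in (c). Taking $H=K_s$ with $s=|F_0|-1$ shows that the coefficient of $\lambda_2^2$ in (b) cannot exceed $cs/(s-1)$. Thus $c$ is the best coefficient valid for all $F$.

**Corollary 2.** *Conjecture 5.4 of [8] holds for $F$ if and only if $F_0=K_{r+1}$.*

**Theorem 3.** *Let $F$ be any graph with $\chi(F)=r+1\ge4$, and let $\varepsilon>0$. There is $\delta>0$ such that every $F$-free graph $G$ with sufficiently many edges satisfies $\lambda_1^2+\lambda_2^2\le(c+\varepsilon)2m$. If moreover $\lambda_1^2+\lambda_2^2\ge(c-\delta)2m$, then $G$ differs in at most $\varepsilon m$ edges from a disjoint union of at most two $r$-partite Turán graphs.*

Theorem 3 extends the results of [7] to two eigenvalues when $\chi(F)\ge4$, and for cliques it answers the question in [5]. It is not enough for Theorem 1(a), because the structure responsible for $\lambda_2$ may have only $o(m)$ edges. We find that structure in Sections 4 and 5. The proofs use compactness and give no explicit constants.

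## 2. Tools

Write $\Phi(G)=\lambda_1^2+\lambda_2^2-2c\,e(G)$. Let $A=A_G$ be the adjacency matrix and $d_v$ the degree of $v$. The norm $\|\cdot\|$ is Euclidean or Frobenius. For a vector $f$, the vector $f_S$ is its restriction to $S$, extended by zero. Sums over $u,v$ run over ordered pairs.

We argue along sequences of graphs and pass to subsequences freely. Asymptotic estimates involving vertices are uniform in those vertices.

We use the following results.

**(A)** (Li–Liu–Zhang [7].) Let $\chi(F)=r+1$ and let $G$ be $F$-free with $m\to\infty$. Then $\lambda_1^2\le(c+o(1))2m$. If $\lambda_1^2\ge(c-o(1))2m$, then $G$ differs in $o(m)$ edges from an $r$-partite Turán graph on some set $U\subseteq V(G)$.

In the latter case the two adjacency matrices differ by $o(|U|)$ in norm. A Turán graph has only one positive eigenvalue. Hence $\lambda_1\sim c|U|$, and every nonnegative unit vector with Rayleigh quotient $(1-o(1))\lambda_1$ is within $o(1)$ of $1_U/\sqrt{|U|}$.

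**(B)** (Motzkin–Straus; see [11].) If $H$ is $K_{r+1}$-free and $w\ge0$ is nonzero, then $w^TA_Hw\le c(\sum_v w_v)^2$. Equality holds exactly when the support of $w$ induces a complete $r$-partite graph whose parts have equal weight.

**(C)** (Coutinho–Liu–Spier–Tang–Zhang [3]; also stated in [12, §2].) Let $X$ be the Gram matrix of vectors $z_v\in\mathbb R^2$ lying in a closed half-plane whose boundary contains the origin. Then
$$X\circ X+\sum_{u<v,\ X_{uv}<0}X_{uv}^2(e_u-e_v)(e_u-e_v)^T$$
is a finite sum of matrices $ww^T$ with $w\ge0$.

Apply (C) to the vectors $\sqrt{\mu_v}\,z_v$, where $\mu\ge0$. The resulting matrix has off-diagonal entries $\mu_u\mu_v(X_{uv})_+^2$, and the sum of all its entries is $\sum\mu_u\mu_vX_{uv}^2$. Applying (B) to each factor $w$ gives, for $K_{r+1}$-free $H$,
$$\sum_{u,v}(A_H)_{uv}\,\mu_u\mu_v(X_{uv})_+^2\le c\sum_{u,v}\mu_u\mu_vX_{uv}^2. \tag{3}$$

**(D)** ([3], [12].) A $K_{r+1}$-free graph with at least one edge has $\Phi\le0$. Equality holds exactly for the graphs $K_r[t]$ and $K_r[s]\cup K_r[t]$.

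We also use standard facts on graphons [9]: compactness, and continuity of subgraph densities and eigenvalues.

### Reduced graphs

Call $G$ *$\eta$-reduced* if, for every $k$, deleting $k$ edges increases $\Phi$ by at most $\eta k$. Call it *strongly $\eta$-reduced* if the increase is at most $\eta\min\{k,\lambda_2(G)\}$.

Suppose $\lambda_2>0$. Choose orthonormal eigenvectors $x\ge0$ and $y$ for $\lambda_1$ and $\lambda_2$, and put
$$Y=\lambda_1xx^T+\lambda_2yy^T,\qquad \rho_v=\lambda_1^2x_v^2+\lambda_2^2y_v^2=\langle x,1_{N(v)}\rangle^2+\langle y,1_{N(v)}\rangle^2\le d_v.$$

**Lemma 4.** *If $G$ is $o(1)$-reduced, then*
$$Y_{uv}\ge c/2-o(1)\quad\text{for every edge }uv, \tag{4}$$
$$\rho_v\ge(c-o(1))d_v\quad\text{whenever }x_v^2+y_v^2=o(1). \tag{5}$$
*If $G$ is strongly $o(1)$-reduced, then every vertex also satisfies*
$$\rho_v+\tfrac12Y_{vv}^2\ge cd_v-o(\lambda_2). \tag{6}$$

*Proof.* For any graph and any positive semidefinite $Z$ of rank at most two, von Neumann's trace inequality gives $2\langle A,Z\rangle-\|Z\|^2\le\lambda_1^2+\lambda_2^2$. For $G$, equality holds at $Z=Y$.

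Testing $G-uv$ with $Y$ shows that deleting $uv$ increases $\Phi$ by at least $2c-4Y_{uv}$. This gives (4).

Testing $G-v$ with $Y$, with row and column $v$ removed, shows that deleting the edges at $v$ increases $\Phi$ by at least $2cd_v-2\rho_v-Y_{vv}^2$. This gives (6). It also gives (5), because $Y_{vv}^2\le\rho_v(x_v^2+y_v^2)$. ∎

## 3. Stability

The next lemma is a vertex-weighted variant of the rigidity theorem of Zhang and Yuan. The use of a semidefinite matrix $Q$, and of equality in (B) for each factor, appears in [12]. The color-class inequality at the end is in the spirit of Ando and Lin [1].

**Lemma 5.** *Let $H$ be a finite $K_{r+1}$-free graph whose vertices carry weights $\mu_v>0$ and vectors $z_v$ in an open half-plane bounded by a line through the origin. Suppose their Gram matrix $X$ equals $1$ on every edge. Put $Q=cX\circ X-A_H$. If $\mu^TQ\mu=0$, then every $z_v$ is a unit vector.*

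*Proof.* Take a counterexample with the fewest vertices.

*Step 1: the kernel.* By (3), $\nu^TQ\nu\ge0$ for all $\nu\ge0$. The form vanishes at $\mu>0$, so $Q$ is positive semidefinite and $Q\mu=0$.

If $\dim\ker Q\ge2$, then $\mu$ is a convex combination of two nonnegative kernel vectors with smaller supports. Minimality, applied to those supports, makes every $z_v$ a unit vector. Hence $\ker Q=\mathbb R\mu$.

Two vertices $u,v$ carrying the same vector are adjacent, since otherwise $e_u-e_v\in\ker Q$. In particular, a repeated vector is a unit vector. No vector is carried by $r$ vertices: their indicator would lie in $\ker Q$, so they would form all of $H$, which would not be a counterexample.

Equality holds in (3), so every factor $w$ from (C) attains equality in (B). Any $u,v$ with $X_{uv}>0$ lie in the support of one factor. This has two consequences.

- (i) Every vertex and every edge lies in a $K_r$.
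- (ii) If $u\ne v$ are nonadjacent and $X_{uv}>0$, then they have $r-1$ common neighbors, and all their common neighbors carry the same unit vector.

For (ii), note that $z_u\ne z_v$, so the equations $\langle z_u,p\rangle=\langle z_v,p\rangle=1$ have at most one solution $p$.

*Step 2: short vectors.* Call a vector $p=z_u$ *short* if $\|p\|\le1$, and put $T_p=\{v:\langle p,z_v\rangle>0\}$. Every triangle carries a short vector. Otherwise its Gram matrix is the all-ones matrix plus a positive diagonal matrix, and has rank three. By (i), the graphs $H[T_p]$ with $p$ short cover all vertices and edges.

Let $p=z_u$ be short. Then its closed neighborhood $N[u]$ equals $T_p$. Indeed, suppose $v\in T_p\setminus N[u]$. By (ii), $u$ has $r-1$ neighbors carrying a unit vector $p'$. Since $\langle p,p'\rangle=1$, we get $p'=p$, so $r$ vertices carry $p$, a contradiction.

Distinct short vectors have inner product less than $1$, and hence, by the last paragraph, at most $0$. So there are at most two short vectors in the open half-plane.

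Let $p^\perp$ be a unit normal to $p$.

- If $\|p\|=1$, the other vectors on $T_p$ have the form $p+tp^\perp$ with $t\ne0$. No two of these have inner product $1$. Thus $H[T_p]$ is the join of a $K_{r-1}$ carrying $p$ with an independent set.
- If $\|p\|<1$, the neighbors of $u$ carry vectors $p/\|p\|^2+tp^\perp$. Two neighbors with $tt'\ge0$ would have inner product greater than $1$, and would contradict (ii). Thus $u$ has at most two neighbors, so $r=3$ and $H[T_p]$ is a triangle.

If $p\ne p'$ are short, a vector carried on $T_p\cap T_{p'}$ has inner product $1$ with both. It is therefore unique and not short, so $|T_p\cap T_{p'}|\le1$. In all cases $H$ is $r$-colorable.

*Step 3: colorings.* For any proper $r$-coloring, let $\Sigma_j$ be the sum of $\mu_vz_vz_v^T$ over color $j$. Then
$$\mu^TA_H\mu\le\sum_{i\ne j}\langle\Sigma_i,\Sigma_j\rangle\le c\Big\|\sum_j\Sigma_j\Big\|^2=c\,\mu^T(X\circ X)\mu.$$
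Equality holds throughout. So all $\Sigma_j$ are equal, and nonadjacent vertices of different colors carry orthogonal vectors.

If $p=z_u$ is the only short vector, then $\{u\}$ is a color class. Hence all vectors are parallel to $p$.

Suppose there are two short vectors, $p=z_u$ and $p'$. By Step 2, some $u'\ne u$ has $N[u']=T_p$, and the colors of $u$ and $u'$ may be exchanged. It follows that $z_v\perp p$ for all $v\notin T_p$. The same holds for $p'$. A vertex in $T_p\cap T_{p'}$ would now make $p^T\Sigma_jp'$ positive for exactly one $j$, so there is no such vertex. Thus the vectors on $T_p$ are parallel, and so are those on $T_{p'}$.

In both cases, every vertex lies in a triangle carrying parallel vectors with pairwise inner products $1$. These are unit vectors, a contradiction. ∎

**Lemma 6.** *Let $W$ be a graphon of $K_{r+1}$-density zero, with largest eigenvalues $\theta_1\ge\theta_2>0$. Then $\theta_1^2+\theta_2^2\le c\iint W$. In the case of equality, $W$ is almost everywhere a disjoint union of two balanced complete $r$-partite graphons and a set of isolated points.*

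*Proof.* Take orthonormal eigenfunctions $f_1\ge0$ and $f_2$; they are bounded. Put
$$z=\big(\sqrt{\theta_1/c}\,f_1,\ \sqrt{\theta_2/c}\,f_2\big),\qquad X(s,t)=\langle z(s),z(t)\rangle,\qquad \sigma=(\theta_1^2+\theta_2^2)/c.$$
Then $\iint WX=c\iint X^2=\sigma$.

Let $W'=1_{\{W>0\}}$. Sample independent uniform points $s_1,s_2,\dots$, and join $i\ne j$ when $W'(s_i,s_j)=1$. The resulting graph $H_\infty$ is almost surely $K_{r+1}$-free. Applying (3) to its initial segments and passing to the limit gives
$$\iint W'X_+^2\,h(s)h(t)\le c\iint X^2\,h(s)h(t)\quad\text{for bounded }h\ge0. \tag{7}$$
In particular, $0\le\iint W(1-X_+)^2\le\iint W-2\sigma+\sigma$. This proves the inequality.

Suppose equality holds. Then $X=1$ almost everywhere on $\{W>0\}$. Now (7) gives $\iint W'\le\sigma=\iint W$, so $W=W'$. The quadratic form of $cX^2-W$ is nonnegative on bounded $h\ge0$ and vanishes at $h=1$, so it is positive semidefinite. The kernel $X(s,t)^2$ has rank at most three. Hence $W$ has at most three positive eigenvalues.

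Almost surely, the same is true of every finite induced subgraph of $H_\infty$. Indeed, each $(s_i,s_j)$ with $i\ne j$ is a Lebesgue point of $W$. Averaging $W$ over small intervals around the sample points therefore gives the adjacency matrix, plus a nonnegative diagonal matrix, plus an arbitrarily small error.

We claim that the adjacency matrix of $H_\infty$ has finitely many distinct rows. Otherwise Ramsey's theorem gives an infinite independent set $I$ with distinct rows. The $I\times\mathbb N$ submatrix has infinitely many distinct columns. So there is an infinite independent set $J$ whose columns in this submatrix are distinct and nonzero, and $J\cap I=\emptyset$. A $0/1$ matrix of rank at most three has at most eight distinct columns. The $I\times J$ block therefore has a nonsingular $4\times4$ submatrix. This gives an induced bipartite subgraph with four positive eigenvalues, a contradiction.

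Almost surely, rows $i$ and $j$ differ whenever $W(s_i,\cdot)\ne W(s_j,\cdot)$ in $L^1$. Thus $W(s,\cdot)$ takes finitely many values outside a null set. Apart from isolated points, $W$ is therefore a weighted blow-up of a finite $K_{r+1}$-free graph $H$. The function $z$ is constant on each class, and it is nonzero there because $X=1$ on edges.

If $H$ is connected, then $f_1>0$ on $H$. If it is disconnected, choose $f_1,f_2$ each supported on one component; the preceding argument applies to this choice. As $z$ vanishes nowhere on $H$, there are exactly two components, and we may take $f_1,f_2$ to be their Perron eigenfunctions. In both cases Lemma 5 applies.

So $z$ has unit length and is constant on each component. Since $f_1,f_2$ are linearly independent, $H$ is disconnected. Its $i$-th component has measure $\theta_i/c$ and constant degree $\theta_i$. The equality case of (B) finishes the proof. ∎

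**Proposition 7.** *Let $\chi(F)=r+1$. Let $G$ be $F$-free and $o(1)$-reduced, with $m\to\infty$, $\lambda_2=\Omega(\sqrt m)$ and $\Phi(G)\ge-o(m)$. Then $G$ differs in $o(m)$ edges from a disjoint union of two $r$-partite Turán graphs, each of order $\Theta(\sqrt m)$.*

*Proof.* Delete isolated vertices. We first show that the minimum degree is $\Omega(\sqrt m)$.

Since $\rho_v\le d_v$, we have $x_v^2+y_v^2=O(d_v/m)$ and $Y_{vv}=O(d_v/\sqrt m)$. Thus (5) applies whenever $d_v\le\sqrt m$. Also, (4) and $Y_{uv}^2\le Y_{uu}Y_{vv}$ give $d_ud_v=\Omega(m)$ for every edge $uv$.

Suppose the minimum degree is $\delta^7\sqrt m$ with $\delta\to0$. Consider the intervals $(\delta^{2j}\sqrt m,\delta^{2j-1}\sqrt m]$ for $j=1,2,3$. If each contains a degree, then together with a vertex of minimum degree we get four vertices whose vectors $1_{N(v)}/\sqrt{d_v}$ are asymptotically orthonormal. For these vertices $\sum\rho_v/d_v\le2+o(1)$, contradicting (5) since $4c>2$.

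So some interval, with index $j$, contains no degree. Let $S=\{v:d_v\le\delta^{2j}\sqrt m\}$ and $B=N(S)$. Vertices of $B$ have degree $\Omega(\delta^{-2j}\sqrt m)$, so $B\cap S=\emptyset$ and $|B|=O(\delta^{2j}\sqrt m)$. There are $O(\delta^{1-2j}\sqrt m)$ vertices outside $S$. Hence only $o(m)$ edges meet $B$ and miss $S$.

For $f,h\in\{x,y\}$, with eigenvalues $\alpha,\beta$, it follows that
$$\alpha\langle f_S,h_S\rangle=h_S^TAf_B=\beta\langle f_B,h_B\rangle+o(\sqrt m).$$
Exchanging $f$ and $h$ and adding gives $\langle f_S,h_S\rangle=\langle f_B,h_B\rangle+o(1)$. So every unit vector $h\in\operatorname{span}(x,y)$ has $\|h_B\|^2\le\frac12+o(1)$. For $v\in S$ this gives
$$\rho_v=\max_h\langle h,1_{N(v)}\rangle^2\le(\tfrac12+o(1))d_v,$$
again contradicting (5).

Thus $G$ has $\Theta(\sqrt m)$ vertices. Pass to a graphon limit $W$. It has $K_{r+1}$-density zero, since $F$ lies in a blow-up of $K_{r+1}$. It has $\theta_2>0$ and attains equality in Lemma 6. Finally, convergence in cut distance to a $0/1$ step function implies convergence in edit distance. ∎

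**Proof of Theorem 3.** Given $\eta\ge0$, choose a spanning subgraph $G'$ maximizing $\Phi(G')-\eta k$, where $k=m-e(G')$. Then $G'$ is $\eta$-reduced and $\Phi(G')\ge\Phi(G)+\eta k$.

Suppose $\Phi(G)=\Omega(m)$ along a sequence, and take $\eta=0$. Then $\Phi(G')=\Omega(m)$, so $e(G')=\Theta(m)$. If $\lambda_2(G')=o(\sqrt m)$, this contradicts (A). If $\lambda_2(G')=\Omega(\sqrt m)$, Proposition 7 gives $\Phi(G')=o(m)$, also a contradiction. This proves the first assertion.

Consequently the maximum $\phi(m)$ of $\Phi$ over $F$-free graphs with at most $m$ edges is $o(m)$. If $\Phi(G)\ge-o(m)$, let $\eta\to0$ so slowly that $\phi(m)-\Phi(G)=o(\eta m)$. Then $k=o(m)$. Applying (A) or Proposition 7 to $G'$ proves the second assertion. ∎

## 4. Graphs close to one Turán graph

From now on $F$ is color-critical with $\chi(F)=r+1$. So $F$ lies in $K_r[t]$ with one edge added, for some $t$. The next lemma follows [8].

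**Lemma 8.** *Suppose an $F$-free graph $G$ contains all but $o(n^2)$ edges of a Turán graph on $U=U_1\cup\dots\cup U_r$, where $n=|U|\to\infty$. Let $\Gamma_i$ be the set of vertices adjacent to at least two thirds of $U_j$ for every $j\ne i$, and put $\Gamma(U)=\bigcup_i\Gamma_i$. Then:*

1. *every vertex has $o(n)$ neighbors in some $U_i$, and so at most $(c+o(1))n$ in $U$;*
2. *the $\Gamma_i$ are disjoint independent sets, and $|U_i\setminus\Gamma_i|=o(n)$;*
3. *every vertex with $(c-o(1))n$ neighbors in $U$ lies in $\Gamma(U)$.*

*Proof.* Any subsets of $U_1,\dots,U_r$ of size $\Omega(n)$ span a $K_r[t]$, by random sampling. Hence a vertex with $\Omega(n)$ neighbors in every part creates $F$. So does an edge inside $\Gamma_i$, whose ends have $\Omega(n)$ common neighbors in each $U_j$ with $j\ne i$. Each vertex of $U_i\setminus\Gamma_i$ misses $\Omega(n)$ Turán edges. All three assertions follow. ∎

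For the rest of this section assume:
$$G\text{ is }F\text{-free},\qquad m\to\infty,\qquad\Phi(G)\ge0,\qquad\ell:=\lambda_2=o(\sqrt m). \tag{$*$}$$

By (A), $G$ differs in $o(m)$ edges from a Turán graph on a set $U$ of size $n=\Theta(\sqrt m)$. Put $\Gamma=\Gamma(U)$. Each vertex of $\Gamma\setminus U$ meets $\Omega(n)$ edges outside the Turán graph, so $|\Gamma_i\triangle U_i|=o(n)$.

Partition $V(G)$ into $V_1,\dots,V_r$ by placing $v$ in a class $V_i$ for which $|N(v)\cap U_i|$ is least. Then $\Gamma\cap V_i=\Gamma_i$. Put
$$a=\sqrt{\lambda_1/c}\;x,\qquad g=a-1_\Gamma,\qquad s_i=\|a_{V_i}\|^2-\|a\|^2/r.$$
Thus $\lambda_1=c\|a\|^2$ and $\|a-1_U\|^2=o(n)$.

Let $K_{uv}=a_ua_v$ when $u,v$ lie in different classes, and $K_{uv}=0$ otherwise. Let $K_0$ be the adjacency matrix of the complete $r$-partite graph with parts $\Gamma_i$. We use two error matrices,
$$D=A-K,\qquad E=A-K_0.$$
The matrix $E$ has entries in $\{0,\pm1\}$. The difference $E-D$ vanishes within classes, and between classes
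$$(E-D)_{uv}=g_ua_v+1_\Gamma(u)g_v. \tag{8}$$

For $v\in V_i$, put $R_v=\sum_uD_{uv}^2$ and $I_v=\sum_{u\in N(v)\cap V_i}a_u$. Expanding the square and using $Aa=\lambda_1a$ gives
$$R_v=d_v-2a_v(\lambda_1a_v-I_v)+a_v^2(\lambda_1-s_i).$$
Equivalently,
$$d_v-\lambda_1a_v^2=R_v-2a_vI_v+s_ia_v^2. \tag{9}$$
Summing over $v$ and using $\sum_i s_i=0$ gives
$$-\gamma(G)/c=\|D\|^2-2\sum_va_vI_v+\sum_is_i^2. \tag{10}$$

**Lemma 9.** *Under $(*)$,*
$$(1-o(1))\|D\|^2+\sum_is_i^2\le\ell^2/c,\qquad\|g\|=O(\ell/\sqrt n),\qquad\|E\|=O(\ell).$$

*Proof.* Let $U_i^*=\{u\in U_i\cap\Gamma_i:\frac12\le a_u\le2\}$. It contains all but $o(n)$ vertices of $U_i$. A vertex $v\in V_i\setminus\Gamma$ misses $\Omega(n)$ vertices of some $U_j^*$ with $j\ne i$. Hence
$$a_v^2=O(R_v/n)\qquad(v\notin\Gamma). \tag{11}$$

For $v\in V_i$, the set $N(v)\cap V_i$ has at most $R_v$ elements, and only $o(n)$ of them lie in $U$. The sum of $a_u^2$ over this set is therefore $o(n)$, so $I_v=o(\sqrt{nR_v})$. Every edge within a class has an end outside $\Gamma$. By (11),
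$$\sum_va_vI_v\le2\sum_{v\notin\Gamma}a_vI_v=o(\|D\|^2).$$
Since $-\gamma(G)\le\ell^2$, the first assertion follows from (10).

Now let $v\in\Gamma_i$, and fix distinct $j,k\ne i$. There are $\Omega(n^2)$ triangles $vuw$ with $u\in U_j^*$ and $w\in U_k^*$. For each of them,
$$a_ua_w(a_v^2-1)=D_{uw}-D_{uv}-a_ua_vD_{vw},$$
and so $|a_v-1|\le8(|D_{uw}|+|D_{uv}|+|D_{vw}|)$. Squaring and averaging gives $g_v^2=O(R_v/n+\|D\|^2/n^2)$. Together with (11), this yields $\|g\|^2=O(\|D\|^2/n)=O(\ell^2/n)$.

Finally, (8) gives $\|E-D\|=O(\sqrt n\,\|g\|)=O(\ell)$. ∎

For a vector $h$, let $H(h)$ be the graph on the support of $h$ whose edges are the pairs with $E_{uv}h_uh_v>0$. Then
$$h^TEh\le|h|^TA_{H(h)}|h|. \tag{12}$$
The definition of $E$ gives the following property.

**(S)** An edge of $H(h)$ whose ends have the same sign in $h$ is an edge of $G$ not contained in $\Gamma$. An edge whose ends have opposite signs is contained in $\Gamma$.

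A triangle of $H(h)$ with both signs would lie in $\Gamma$ and contain a same-sign edge, which is impossible. So every triangle of $H(h)$ has constant sign and is a triangle of $G$.

## 5. Proof of Theorem 1(a)

We first find a second Turán graph, however small $\ell$ is compared with $n$.

**Lemma 10.** *Assume $(*)$ and $\ell\to\infty$. Then $G$ contains all but $o(\ell^2)$ edges of an $r$-partite Turán graph on a set $U'$ of size $n'\sim\ell/c$. After possibly replacing $y$ by $-y$,*
$$\|y-1_{U'}/\sqrt{n'}\|=o(1),\qquad|U'\cap\Gamma|\le(1/r+o(1))n'.$$
*Moreover, $s_i=o(\ell)$ for every $i$, and $\|K_0y\|_\infty=O(\ell/\sqrt n)$.*

*Proof.* The vector $K_0y=\ell y-Ey$ has norm $O(\ell)$. It vanishes outside $\Gamma$ and equals $\sum_{j\ne i}\langle y,1_{\Gamma_j}\rangle$ on $\Gamma_i$. This gives the bound on $\|K_0y\|_\infty$. Solving for the individual terms gives
$$\langle y,1_{\Gamma_i}\rangle=O(\ell/\sqrt n). \tag{13}$$
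Hence $y^TK_0y=O(\ell^2/n)$ and $y^TEy=\ell+o(\ell)$.

For a parameter $T$, put
$$S=\{v:\sqrt\ell|y_v|<T^{-2}\},\quad C=\{v:T^{-1}\le\sqrt\ell|y_v|\le T\},\quad B=\{v:\sqrt\ell|y_v|>T^2\}.$$
For $T=k^{2^j}$ with $1\le j\le k$, the complements of $S\cup C\cup B$ are pairwise disjoint. Let $k\to\infty$ slowly. We can then choose $T\to\infty$ so that $y$ has norm $o(1)$ on this complement and $|V(G)\setminus S|\le T^4\ell=o(n)$.

The matrix $E$ has $O(\ell^2)$ nonzero entries. So pairs with $|y_uy_v|\le1/(T\ell)$ contribute $o(\ell)$ to $y^TEy$. Pairs with $|y_uy_v|\ge T/\ell$ contribute at most $(\ell/T)\sum y_u^2y_v^2=o(\ell)$ in absolute value. Therefore
$$\ell=y_C^TEy_C+2y_B^TEy_S+o(\ell). \tag{14}$$

*The second term.* By (13) and $|V(G)\setminus S|=o(n)$, both $\langle y_B,1_{\Gamma_i}\rangle$ and $\langle y_S,1_{\Gamma_i}\rangle$ are $o(\sqrt n)$. Replacing $1_{\Gamma_i}$ by $a_{V_i}$ changes them by $O(\ell/\sqrt n)$. Hence $y_B^T(K-K_0)y_S=o(\ell)$, and we may replace $E$ by $D$ in this term. The $B\times S$ block of $D$ has norm at most $\|D\|/\sqrt2$, which is at most $0.9\ell$ because $c\ge2/3$. Thus
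$$2y_B^TEy_S\le0.9\,\ell\,(1-\|y_C\|^2)+o(\ell). \tag{15}$$

*The first term.* Let $H=H(y_C)$. Its triangles lie in $G$, so it is $K_{r+1}[|F|]$-free. By (8), the $C\times C$ block of $E-D$ has norm at most $\|g\|(\|a_C\|+\sqrt{|C|})=o(\ell)$. So $\sqrt{2e(H)}\le\|D\|+o(\ell)$. By (A) and Lemma 9,
$$\lambda_1(H)\le\sqrt{2c\,e(H)}+o(\ell)\le\sqrt c\,\|D\|+o(\ell)\le\ell+o(\ell). \tag{16}$$
By (12), $y_C^TEy_C\le\lambda_1(H)\|y_C\|^2$.

Now (14)–(16) force $\|y_C\|\to1$, and equality up to $o(\ell)$ throughout (16). In particular $c\|D\|^2\sim\ell^2$, so Lemma 9 gives $s_i=o(\ell)$.

By (A), $H$ differs in $o(\ell^2)$ edges from a Turán graph on a set $U'$ of size $n'\sim\ell/c$, and $|y|$ is within $o(1)$ of $1_{U'}/\sqrt{n'}$. Since $r\ge3$, all but $o(\ell^2)$ edges of this Turán graph lie in triangles of $H$. By (S), these edges belong to $G$, have ends of the same sign, and are not contained in $\Gamma$.

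It follows that $y$ has constant sign on all but $o(n')$ vertices of $U'$. Also, $U'\cap\Gamma$ spans $o(n'^2)$ edges of this Turán graph, so it has at most $(1/r+o(1))n'$ vertices. ∎

**Proposition 11.** *If $G$ is $F$-free and strongly $o(1)$-reduced, with $\Phi(G)\ge0$ and $\ell=\lambda_2\to\infty$, then $G$ is eventually $K_{r+1}$-free.*

*Proof.* Delete isolated vertices. If $\ell=\Omega(\sqrt m)$, let $U,U'$ be the vertex sets of the Turán graphs from Proposition 7. If $\ell=o(\sqrt m)$, take $U$ from Section 4 and $U'$ from Lemma 10. Put $n=|U|$, $n'=|U'|$, $\Gamma=\Gamma(U)$ and $\Gamma'=\Gamma(U')$.

It suffices to show that every edge lies in $\Gamma$ or in $\Gamma'$. A clique with a vertex outside $\Gamma$ then lies entirely in $\Gamma'$, and both sets induce $r$-partite graphs.

Put $\hat x=1_U/\sqrt n$ and $\hat y=1_{U'}/\sqrt{n'}$. In both cases,
$$xx^T+yy^T=\hat x\hat x^T+\hat y\hat y^T+o(1)$$
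in operator norm. In the first case this is spectral perturbation, since a union of two Turán graphs has exactly two positive eigenvalues. In the second it follows from (A) and Lemma 10.

So (5) applies to every vertex. With $p_v=|N(v)\cap U|$ and $q_v=|N(v)\cap U'|$, it gives
$$p_v^2/n+q_v^2/n'\ge(c-o(1))d_v. \tag{17}$$
In particular, $d_v=O(n)$.

*Case 1: $\ell=\Omega(\sqrt m)$.* Here $U\cap U'=\emptyset$, so $d_v\ge p_v+q_v$. By (17),
$$p_v(c-p_v/n)+q_v(c-q_v/n')\le o(n).$$
By Lemma 8, both terms are at least $-o(n)$, so both are $o(n)$. Hence $p_v=o(n)$ unless $v\in\Gamma$, and $q_v=o(n)$ unless $v\in\Gamma'$.

Spectral perturbation also gives
$$\frac{xx^T}{\lambda_1}+\frac{yy^T}{\lambda_2}=\frac{\hat x\hat x^T}{cn}+\frac{\hat y\hat y^T}{cn'}+o(1/n)$$
in operator norm. Evaluating this on $1_{N(u)}$ and $1_{N(v)}$ yields
$$Y_{uv}=\frac{p_up_v}{cn^2}+\frac{q_uq_v}{cn'^2}+o(1).$$
By (4), every edge lies in $\Gamma$ or in $\Gamma'$.

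*Case 2: $\ell=o(\sqrt m)$.* Use the notation of Section 4, and put $b=\sqrt{\ell/c}\,y$. Then
$$\|b-1_{U'}\|=o(\sqrt\ell),\qquad Y_{uv}=c(a_ua_v+b_ub_v),\qquad\rho_v=c\lambda_1a_v^2+c\ell b_v^2.$$

If $d_v=o(n)$, then $p_v^2/n=o(d_v)$. So (17) gives $q_v\ge(c-o(1))n'$ and $d_v=O(\ell)$. Thus $v\in\Gamma'\setminus\Gamma$, and $\rho_v\le d_v$ gives $a_v=o(1)$ and $b_v=O(1)$.

If $d_v=\Omega(n)$, then $q_v^2/n'=o(d_v)$. So (17) and Lemma 8 give $p_v=(c+o(1))n$ and $v\in\Gamma$. The equation $\lambda_1a_v=\langle a,1_{N(v)}\rangle=p_v+o(n)$ gives $a_v=1+o(1)$.

Every sequence of vertices has a subsequence of one of these two kinds. Hence $\|g\|_\infty=o(1)$, and each vertex outside $\Gamma$ lies in $\Gamma'$ and has $b_v=O(1)$.

It remains to control $b_v$ for $v\in\Gamma$. As $b_v^2=o(\ell)$, inequality (6) gives
$$d_v-\lambda_1a_v^2\le(1+o(1))\ell b_v^2+o(\ell).$$
The neighbors of $v$ in its own class lie outside $\Gamma$, so $I_v\le\sqrt{R_v}\,\|g\|=o(\sqrt{\ell R_v})$. Since $s_i=o(\ell)$, identity (9) gives $R_v\le(1+o(1))\ell b_v^2+o(\ell)$.

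Let $k_v$ be the number of nonzero entries in row $v$ of $E$. By (8), all entries of $E-D$ are $o(1)$, so $k_v\le(1+o(1))R_v$. Thus
$$k_v/\ell\le(1+o(1))b_v^2+o(1). \tag{18}$$

Put $\beta=\ell^{-1}\sum_{u\in U'}E_{vu}$. This sum has at most $q_v\le(1+o(1))\ell$ positive terms. It has at most $|U'\cap\Gamma|\le(\frac12+o(1))\ell$ negative terms. Hence
$$-\tfrac12-o(1)\le\beta\le1+o(1).$$
By Lemma 10, $(K_0b)_v=o(\ell)$. The equation $\ell b=Eb+K_0b$ and (18) now give
$$b_v=\beta+o\big(1+\sqrt{k_v/\ell}\big)=\beta+o(1+|b_v|).$$
So $b_v=\beta+o(1)$, and (18) yields
$$|\beta|\le k_v/\ell\le\beta^2+o(1).$$
Therefore $\beta$ is within $o(1)$ of $0$ or $1$. In the latter case $q_v\ge(c-o(1))n'$, so $v\in\Gamma'$.

We have shown that $a$ and $b$ have bounded entries, that $a_v=o(1)$ outside $\Gamma$, and that $b_v=o(1)$ outside $\Gamma'$. By (4), every edge lies in $\Gamma$ or in $\Gamma'$. ∎

**Proof of Theorem 1(a).** By (D), it suffices to exclude a sequence of $F$-free graphs $G$ that contain $K_{r+1}$ and have $\Phi(G)\ge0$ and $\ell_0:=\lambda_2(G)\to\infty$.

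Put $\eta=\ell_0^{-1/2}$. Choose a spanning subgraph $G'$ maximizing
$$\Lambda(G')=\Phi(G')+\eta\min\{\lambda_2(G'),\ell_0\},$$
taking $G'=G$ if $G$ is a maximizer. Then $\Phi(G')\ge\Phi(G)\ge0$. Deleting $k$ edges from $G'$ lowers $\lambda_2$ by at most $\min\{k,\lambda_2(G')\}$, so $G'$ is strongly $\eta$-reduced.

We have $\Lambda(G')\ge\sqrt{\ell_0}\to\infty$, while $\gamma(G')$ is bounded above by the theorem of [8]. Hence $\lambda_2(G')\to\infty$. By Proposition 11, $G'$ is $K_{r+1}$-free.

By (D), $\Lambda(G')\le\eta\ell_0\le\Lambda(G)$. Thus $G'=G$, a contradiction. ∎

## 6. Bounded second eigenvalue

**Lemma 12.** *Let $V(H)=V^+\sqcup V^-$ and $H^\pm=H[V^\pm]$. Suppose all edges between the two sides join an independent set $J^+\subseteq V^+$ to an independent set $J^-\subseteq V^-$. Then $\gamma(H)\le\max\{0,\gamma(H^+),\gamma(H^-)\}$.*

*Proof.* By Rayleigh's principle, $\gamma(H)/c$ is the maximum of
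$$\Psi_H(w)=\sum_{u,v}(A_H)_{uv}(2w_uw_v-1)-c\|w\|^4.$$
Suppose this maximum is positive, and take a maximizer $w$. Let $p,q,i,j$ be the squared norms of $w$ on $V^+,V^-,J^+,J^-$ respectively. By symmetry assume $p\ge q$.

Using $2t-1\le t^2$ and $c\ge\frac23$, we get
$$0<\Psi_H(w)\le(p^2-i^2)+(q^2-j^2)+2ij-\tfrac23(p+q)^2=\tfrac13(p^2-4pq+q^2)-(i-j)^2.$$
Hence $q<p/2$ and $|i-j|\le(p-2q)/\sqrt3\le\frac23(p-2q)$. Since $j\le q$,
$$\Psi_H(w)-\Psi_{H^+}(w_{V^+})\le q^2-j^2+2ij-\tfrac23(2pq+q^2)\le\tfrac43q^2+2q|i-j|-\tfrac43pq\le0.$$
Thus $\gamma(H)\le\gamma(H^+)$. ∎

We also need one observation.

**(O)** If $G$ is $F$-free, $\Phi(G)\ge0$ and $m$ is large, then $G$ is $F_0$-free.

Indeed, by Theorem 3, $G$ contains $K_r[2|F|]$. The other components of $F$ can be embedded there so as to avoid any given copy of $F_0$.

**Proof of Theorem 1(b) and (c).** The graphs $K_r[t]$ attain equality in (b). Consider a sequence with $m\to\infty$ of one of the following two kinds:

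- $\lambda_1^2+c\lambda_2^2\ge2cm$, and $G$ is not of the form $K_r[t]$;
- $\sqrt m\,(\Phi(G)-\gamma_F)\to\infty$.

We must exclude both. In both, $\Phi(G)\ge0$, and part (a) gives $\ell=\lambda_2=O(1)$. So $(*)$ holds. By Lemma 9, $E$ has $O(1)$ nonzero entries and $\|g\|^2=O(1/n)$.

The equation $\lambda_1a=K_0a+Ea$ shows that $a_v=O(1/n)$ outside $\Gamma$, and that $a$ varies by $O(1/n)$ on each $\Gamma_i$. The mean square of $g$ on $\Gamma_i$ is $O(n^{-2})$. Hence $\|g\|_\infty=O(1/n)$.

Restricting to the support of $E$ and using (8) gives $\|D\|^2\ge\|E\|^2-O(1/n)$. There are $O(1)$ edges within classes, each with an end outside $\Gamma$, so $\sum_v a_vI_v=O(1/n)$. Therefore (10) gives
$$\gamma(G)\le-c\|E\|^2+O(1/n). \tag{19}$$
Since $K_0$ has only one positive eigenvalue, Weyl's inequality gives $\ell\le\lambda_{\max}(E)$.

Consider a sequence of the first kind. If $E\ne0$, interlacing shows that $E$ has an eigenvalue at most $-1$, so $\ell^2\le\|E\|^2-1$. Then (19) gives $\gamma(G)+c\ell^2\le-c+o(1)<0$, a contradiction. If $E=0$, then $G$ is complete $r$-partite and $\ell=0$. By (D), $G$ has the form $K_r[t]$, again a contradiction. This proves (b).

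Consider a sequence of the second kind. Let $h$ be a top eigenvector of $E$ and put $H=H(h)$. By (12), $\ell\le\lambda_1(H)$, and clearly $2e(H)\le\|E\|^2$. So (19) gives
$$\Phi(G)\le\gamma(H)+O(1/n).$$
Split $V(H)$ into $V^\pm$ according to the sign of $h$. By (S), Lemma 12 applies with $J^\pm=\Gamma\cap V^\pm$, and both $H^\pm$ are subgraphs of $G$. By (O) they are $F_0$-free. Hence $\gamma(H)\le\gamma_F$ and $\Phi(G)\le\gamma_F+O(m^{-1/2})$, a contradiction. This proves (c). ∎

**Proof of Corollary 2.** If $F_0=K_{r+1}$, the conjecture follows from (O) and (D). Otherwise $F_0$ has at least $r+2$ vertices. Then $K_r[t]\cup K_{r+1}$ is $F$-free and has $\lambda_1^2+\lambda_2^2=2cm+1$ for every $t$. ∎
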